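\documentclass[a4paper, 10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OO}{\mathcal{O}}

\title{A Short Proof of the Classification of\\ First Type Complex Orthogonal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A complex orthogonal design (COD) is of first type if none of its
$2 \times 2$ submatrices is diagonal with entries $\pm z_j$ and
$\pm z_j^*$. Every COD of maximal rate has this property. Li and Kan
classified the atomic first type CODs and deduced which parameters
$[p,n,k]$ occur.

We give a short, self-contained proof of their classification. An
induction with no case distinctions shows that each atomic first type
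COD arises from one explicit matrix by a substitution of variables,
and that the substitution is determined by any one of its values. The
exceptional design for $n \equiv 0 \pmod 4$, and its absence for
$n \equiv 2 \pmod 4$, follow from this uniqueness and the parity of
$1+2+\cdots+n$.
\end{abstract}

\section{Introduction}

Orthogonal designs entered wireless communication through the work of
Alamouti \cite{Ala98} and of Tarokh, Jafarkhani and Calderbank
\cite{TJC99}. A $p \times n$ complex orthogonal design (COD) in $k$
variables gives a space-time block code for $n$ antennas, with rate
$k/p$ and decoding delay $p$. One would like the rate to be large and
the delay to be small.

Let $n=2m$ or $2m-1$. For designs without linear processing, which are
the only ones considered here, Liang \cite{Lia03} showed that the best
rate is $\frac{m+1}{2m}$. Adams et al.\ \cite{AKP07,AKM10} showed that
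the least delay at this rate is $\binom{2m}{m-1}$, or twice as much
when $n \equiv 2 \pmod 4$. Optimal designs are constructed in
\cite{LFX05}, and explicit formulas indexed by binary vectors appear
in \cite{DR08,LK,MO12}.

Li and Kan \cite{LK} extended these results to all CODs of first type.
Their main theorem \cite[Theorem 5.8]{LK} says that an atomic first
type COD having a row with $w+1$ nonzero entries, where $n \ne 2w$, is
equivalent to an explicit design with parameter
$[\binom{n}{w-1}+\binom{n}{w+1},n,\binom{n}{w}]$. A second theorem
\cite[Theorem 5.10]{LK} covers $n=2w$. After seven lemmas on zero
patterns and on the explicit designs, the first theorem is proved by
normalizing one row at a time, with four cases for each entry. The
second is proved by deleting a column and analysing how it can be put
back. Deletion of a column is also the method of \cite{AKM10} and of
the note \cite{LKb}, which treat maximal rate and minimal delay only.
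Gao, Li and Kan \cite{GLK22} delete two columns to classify a different
family, the balanced CODs. We know of no other proof of the full
classification.

In this paper we prove both theorems at once. We substitute entries of
the given design for the variables of a model, and we allow the same
variable to be used more than once. Consequently we never have to count
zero patterns, show that a variable is new, or delete a column. The
existence of the substitution comes down to two lines,
\eqref{eq:step1} and \eqref{eq:step2}. The case $n=2w$ comes down to
its uniqueness.

Several ingredients are not ours. Lemma \ref{lem:local} restates the
$\mathcal{B}_j$ form of \cite{Lia03,AKP07}. The models are those of
\cite{LK}, rewritten with the usual signs of exterior multiplication
and contraction, and their symmetry in Lemma \ref{lem:dual} is the
Hodge star up to sign and conjugation. Ordering the variables and
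comparing each with its smallest neighbour is an idea of \cite{LK,LKb}.
In our form, that induction is the standard argument that the cycles of
the Johnson graph are generated by triangles, a fact contained in
Maurer's homotopy theorem for matroids \cite{Mau73}. Everything needed
for the classification is proved below.

Section 2 fixes notation, and Section 3 gives the definitions and the
local structure of a COD. Section 4 constructs the models. Section 5
proves the classification. Section 6 derives the achievable parameters
and the structure of non-atomic designs, where one corollary of
\cite{LK} needs a correction.

\section{Notations}

We write $[n]=\{1,\ldots,n\}$ with $n \ge 1$. For $A \subseteq [n]$, the
complement is $A^c$, and $A+i$ and $A-i$ are obtained by adding or
removing the element $i$. Put
\[
\sigma(A)=\sum_{a \in A} a, \qquad s(A,i)=(-1)^{|\{a \in A\,:\,a<i\}|}.
\]
A $w$-set is a subset of $[n]$ of size $w$. Two $w$-sets are
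\emph{neighbours} if one is obtained from the other by exchanging a
single element. Any two $w$-sets are joined by a chain of neighbours.
We set $\binom{n}{w}=0$ unless $0 \le w \le n$.

Conjugation is denoted by $*$ and the conjugate transpose by $\dagger$.
The \emph{literals} of a variable $z$ are $z,-z,z^*,-z^*$. A
\emph{signed row} of a matrix is one of its rows or the negative of one.
The \emph{support} of a row $r=(r_1,\ldots,r_n)$ is $\{i: r_i \ne 0\}$.

\section{Definitions and Some Known Results}

\begin{definition}
A COD with parameter $[p,n,k]$ is a $p \times n$ matrix $\OO$, each
entry of which is zero or a literal of one of the complex variables
$z_1,\ldots,z_k$, satisfying
\[
\OO^\dagger \OO=(|z_1|^2+\cdots+|z_k|^2)I_n .
\]
It is of \emph{first type} if no two rows and two columns, taken in any
order, meet in
$\left(\begin{smallmatrix} \pm z_j & 0 \\ 0 & \pm z_j^* \end{smallmatrix}\right)$.
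It is \emph{atomic} if no nonempty proper subset of its rows is a COD in
the variables occurring there. A zero row counts as a COD with parameter
$[1,n,0]$.
\end{definition}

\begin{definition}
Two CODs are \emph{strictly equivalent} if one is obtained from the
other by permuting and negating rows, and by renaming, negating and
conjugating variables. They are \emph{equivalent} if permuting and
negating columns is allowed as well.
\end{definition}

The diagonal of $\OO^\dagger\OO$ shows that every variable occurs
exactly once in every column. Thus \emph{a signed row is determined by
any one of its nonzero entries and the column of that entry}.

A set of rows is a COD if and only if it contains all $n$ occurrences of
each of its variables. Necessity was just noted, and sufficiency follows
by setting the other variables to zero. Hence, if two rows are joined
whenever they share a variable, the connected components are atomic
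CODs, which we call the \emph{atoms} of $\OO$. Up to the order of rows,
$\OO$ is the \emph{catenation} of its atoms: they are stacked one above
another and have disjoint sets of variables. Clearly $\OO$ is of first
type if and only if all its atoms are.

\begin{definition}
The \emph{label} $\lambda(x)$ of a literal $x$ of $\OO$ is the set of
columns that contain $\pm x^*$.
\end{definition}

So $\pm x$ occurs in exactly the columns outside $\lambda(x)$, and we
have $\lambda(-x)=\lambda(x)$ and $\lambda(x^*)=\lambda(x)^c$.

\begin{lemma}\label{lem:local}
Let $r$ be a signed row of a COD $\OO$, with $r_i=u \ne 0$.
\begin{itemize}
\item[(a)] If $r_j=v \ne 0$ and $j \ne i$, then some signed row has
$v^*$ in column $i$ and $-u^*$ in column $j$.
\item[(b)] If $\OO$ is of first type, then the support of $r$ is
$\lambda(u)+i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The literals $u$ and $v$ belong to different variables. Otherwise,
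setting their variable to $1$ and all others to $0$ would give columns
$i$ and $j$ the inner product $\pm1$. The term $u^*v$ of this inner
product must cancel against the term $(r'_i)^*r'_j$ of another row $r'$.
The variable of $u$ does not occur again in column $i$, so
$(r'_i,r'_j)=\pm(v^*,-u^*)$.

(b) Let $j \ne i$. If $r_j \ne 0$, then $j \in \lambda(u)$ by (a).
Conversely, let $j \in \lambda(u)$, take the signed row $r'$ with
$r'_j=u^*$, and suppose that $r_j=0$. Since $\OO$ is of first type,
$r'_i \ne 0$. Applying (a) to $r'$ gives a signed row with $u$ in column
$i$ and a nonzero entry in column $j$. That signed row must be $r$, a
contradiction.
\end{proof}

\section{Explicit-form Constructions}

Let $-1 \le w \le n+1$, and take a variable $z_S$ for each $w$-set $S$.
The rows of the matrix $G=G_n^w$ are indexed by the sets
$A \subseteq [n]$ of size $w+1$ or $w-1$, and
\[
G(A,i)=
\begin{cases}
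s(A,i)\,z_{A-i} & \text{if } |A|=w+1 \text{ and } i \in A,\\
s(A,i)\,z^*_{A+i} & \text{if } |A|=w-1 \text{ and } i \notin A,\\
0 & \text{otherwise.}
\end{cases}
\]
Row $A$ has support $A$ if $|A|=w+1$, and $A^c$ if $|A|=w-1$. Two
distinct variables $z_S,z_{S'}$ share a row exactly when $S,S'$ are
neighbours, and the rows they share are $S \cup S'$ and $S \cap S'$.

\begin{theorem}\label{thm:G}
$G_n^w$ is an atomic first type COD with parameter
$[\binom{n}{w-1}+\binom{n}{w+1},n,\binom{n}{w}]$.
\end{theorem}

\begin{proof}
For $w=-1$ or $n+1$ the matrix is a single zero row, so let
$0 \le w \le n$. The variable $z_S$ occurs once in column $i$: as
$\pm z_S$ in row $S+i$ if $i \notin S$, and as $\pm z_S^*$ in row $S-i$
if $i \in S$.

For $i<j$, the rows that are nonzero in both columns $i,j$ come in pairs
$T,U$, where $|U|=w-1$ and $T=U+i+j$. Since $s(T,i)=s(U,i)$ and
$s(T,j)=-s(U,j)$, such a pair meets the two columns in
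\begin{equation}\label{eq:block}
\begin{pmatrix}
s(U,i)\,z_{U+j} & -s(U,j)\,z_{U+i}\\
s(U,i)\,z^*_{U+i} & s(U,j)\,z^*_{U+j}
\end{pmatrix}.
\end{equation}
If the top row is $(u,v)$, the bottom row is $\pm(v^*,-u^*)$. The pair
therefore contributes $0$ to the inner product of the columns, and $G$
is a COD.

A row containing $\pm z_S$ has support $S+i$, so it is nonzero in every
column containing $\pm z_S^*$. Hence $G$ is of first type. It is atomic
because it has no zero row and the variables of neighbouring sets share
a row.
\end{proof}

If $x=(x_S)$ is a family of literals indexed by the $w$-sets, $G(x)$
denotes the result of substituting $x_S$ for each $z_S$. When $n=2w$, we
define the \emph{dual} family $\tilde x$ by
\[
\tilde x_S=(-1)^{\sigma(S)}\,x^*_{S^c}.
\]

\begin{lemma}\label{lem:dual}
Let $n=2w$. Row $A$ of $G(\tilde x)$ equals row $A^c$ of $G(x)$ up to
sign, and $\tilde{\tilde x}=(-1)^w x$.
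\end{lemma}

\begin{proof}
The two rows have the same support. For $i$ in this support, let $S$ be
the symmetric difference of $A$ and $\{i\}$. The two entries in column
$i$ are $s(A,i)(-1)^{\sigma(S)}$ and $s(A^c,i)$ times one and the same
literal, $x^*_{S^c}$ or $x_{S^c}$. Now $s(A,i)s(A^c,i)=(-1)^{i-1}$ and
$\sigma(S) \equiv \sigma(A)+i \pmod 2$. So the ratio of the entries is
$-(-1)^{\sigma(A)}$, which does not depend on $i$. The second claim
holds because $\sigma(S)+\sigma(S^c)=w(2w+1)$.
\end{proof}

Now let $n=2w$ with $w$ even, and let $\varepsilon=\pm1$. Put
\begin{equation}\label{eq:y}
y_S=z_S \quad (n \notin S), \qquad
y_S=\varepsilon(-1)^{\sigma(S)}z^*_{S^c} \quad (n \in S).
\end{equation}
Since $\sigma(S) \equiv \sigma(S^c) \pmod 2$, we have
$y=\varepsilon\tilde y$. Let $H_n^\varepsilon$ consist of the rows of
$G(y)$ indexed by the $(w+1)$-sets.

\begin{theorem}\label{thm:H}
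For $n=2w$ with $w$ even, $H_n^+$ and $H_n^-$ are equivalent atomic
first type CODs with parameter $[\binom{n}{w-1},n,\binom{n-1}{w-1}]$.
\end{theorem}

\begin{proof}
Write $H=H_n^\varepsilon$. By Lemma \ref{lem:dual}, $G(y)$ consists of
the rows of $H$, each taken twice up to sign. Hence
\[
2H^\dagger H=G(y)^\dagger G(y)=2\sum_{S \not\ni n}|z_S|^2 I_n ,
\]
and $H$ is a COD with the stated parameter. The literal $y_S$ occurs, up
to sign, in row $S+i$ and column $i$ for each $i \notin S$, and
$y_S^*=\pm y_{S^c}$ occurs in the columns of $S$. So $H$ is of first
type and atomic for the same reasons as $G$.

The factor $\varepsilon$ appears exactly in the nonzero entries $(A,i)$
with $n \in A$ and $i \ne n$. Negating the rows with $n \in A$ and then
the last column therefore exchanges $H_n^+$ and $H_n^-$.
\end{proof}

For example, with the rows of $H_4^+$ in the order $123,124,134,234$,
\[
H_4^+=
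\begin{pmatrix}
z_{23} & -z_{13} & z_{12} & 0\\
z_{13}^* & z_{23}^* & 0 & z_{12}\\
-z_{12}^* & 0 & z_{23}^* & z_{13}\\
0 & -z_{12}^* & -z_{13}^* & z_{23}
\end{pmatrix}.
\]

The designs $\mathcal{G}_n^w$ and $\mathcal{H}_n^{n/2}$ of \cite{LK} are
equivalent to $G_n^w$ and $H_n^+$. To see this, multiply column $i$ of
our matrices by $(-1)^{\lfloor i/2 \rfloor}$ and use
$(-1)^{|\{a \in A\,:\,a \ge i\}|}=(-1)^{|A|}s(A,i)$. Then row $\alpha$ of
$\mathcal{G}_n^w$ is, up to sign, row
$\{i \le n: \alpha(i) \ne \alpha(n+1)\}$ of $G_n^w$, and row $\alpha$ of
$\mathcal{H}_n^{n/2}$ is, up to sign, row $\{i: \alpha(i)=1\}$ of
$H_n^+$.

\section{Structures of Atomic First Type CODs}

In this section $\OO$ is a first type COD with $n$ columns,
$0 \le w \le n$, and $G=G_n^w$.

\begin{definition}
A \emph{filling} is a family $x=(x_S)$ of literals of $\OO$, indexed by
the $w$-sets, such that $\lambda(x_S)=S$ for all $S$ and every row of
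$G(x)$ is a signed row of $\OO$.
\end{definition}

Let $u$ be a literal of $\OO$ whose label is a $w$-set $S$. Let $A$ be a
row of $G$ containing the variable $z_S$, say in column $i$.
Substituting $u$ for $z_S$ turns $G(A,i)$ into $s(A,i)u$ if
$i \notin S$, and into $s(A,i)u^*$ if $i \in S$. By the definition of
the label, exactly one signed row of $\OO$ has this entry in column $i$.
Call it $R_A(u)$. By Lemma \ref{lem:local}(b), its support is $S+i=A$ in
the first case and $S^c+i=A^c$ in the second. So \emph{$R_A(u)$ has the
same support as row $A$ of $G$}.

\begin{lemma}\label{lem:link}
Let $S,S'$ be neighbouring $w$-sets, and let $u,u'$ be literals with
labels $S,S'$. Then
\[
R_{S \cup S'}(u)=R_{S \cup S'}(u')
\quad\Longleftrightarrow\quad
R_{S \cap S'}(u)=R_{S \cap S'}(u').
\]
If these equations hold, we call $u$ and $u'$ \emph{linked}. Each
literal with label $S$ is linked to exactly one literal with label $S'$.
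\end{lemma}

\begin{proof}
Substitute $u$ and $u'$ into the block \eqref{eq:block} formed by $z_S$
and $z_{S'}$. The first equation says that some signed row of $\OO$
agrees with the top row of the block in its two columns. The second says
the same of the bottom row. These statements are equivalent by Lemma
\ref{lem:local}(a).

For the last claim, write $T=S \cup S'=S'+l$. The signed row $r=R_T(u)$
has support $T$, so $r_l$ has label $S'$ by Lemma \ref{lem:local}(b).
The first equation holds exactly when $u'=s(T,l)\,r_l$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:fill}
If some literal of $\OO$ has a label of size $w$, then a filling exists.
Two fillings that agree at one $w$-set are equal.
\end{lemma}

\begin{proof}
A family with $\lambda(x_S)=S$ is a filling if and only if $x_S$ and
$x_{S'}$ are linked for all neighbours $S,S'$. Indeed, both conditions
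say that, for each row $A$, the signed row $R_A(x_S)$ is the same for
all the variables $z_S$ in that row. Since any two $w$-sets are joined
by a chain of neighbours, Lemma \ref{lem:link} gives the uniqueness. It
also shows that some literal has label $[w]$. Take such a literal as
$x_{[w]}$.

List the $w$-sets in order of nondecreasing $\sigma$, so that $[w]$ comes
first. Let $S \ne [w]$, and suppose that literals have been chosen for
all earlier sets and are linked whenever the sets are neighbours. Put
$a=\max S$ and $b=\min S^c$. Then $b<a$, so $S_1=S-a+b$ is an earlier
neighbour of $S$. Let $x_S$ be the literal with label $S$ that is linked
to $x_{S_1}$.

Any earlier neighbour of $S$ has the form $S_3=S-c+d$ with $c \in S$,
$d \notin S$ and $d<c$. The set $S_2=S-c+b$ is also earlier, because
$b \le d<c$. The sets $S_1,S_2$ are equal or are neighbours with union
$S+b$, so
\begin{equation}\label{eq:step1}
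R_{S+b}(x_S)=R_{S+b}(x_{S_1})=R_{S+b}(x_{S_2}).
\end{equation}
Thus $x_S$ is linked to $x_{S_2}$. The sets $S_2,S_3$ are equal or are
neighbours with intersection $S-c$, so
\begin{equation}\label{eq:step2}
R_{S-c}(x_S)=R_{S-c}(x_{S_2})=R_{S-c}(x_{S_3}).
\end{equation}
Thus $x_S$ is linked to $x_{S_3}$, which completes the induction.
\end{proof}

We can now prove Theorems 5.8 and 5.10 of \cite{LK}. The first type
hypothesis is not repeated in their printed statements, but it is
assumed throughout that section.

\begin{theorem}\label{thm:main}
Let $\OO$ be an atomic first type COD with parameter $[p,n,k]$, in which
some row has exactly $w+1$ nonzero entries. Then one of the following
holds.
\begin{itemize}
\item[(i)] $\OO$ is strictly equivalent to $G_n^w$, and
$[p,n,k]=[\binom{n}{w-1}+\binom{n}{w+1},n,\binom{n}{w}]$.
\item[(ii)] $n=2w$, $w$ is even, $\OO$ is strictly equivalent to $H_n^+$
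or $H_n^-$, and $[p,n,k]=[\binom{n}{w-1},n,\binom{n-1}{w-1}]$. In
particular $\OO$ is equivalent to $H_n^+$.
\end{itemize}
\end{theorem}

\begin{proof}
If $w=-1$, then $\OO$ is a single zero row and (i) holds. Otherwise the
nonzero entries of the given row have labels of size $w$ by Lemma
\ref{lem:local}(b), so there is a filling $x$. The rows of $\OO$ that
appear in $G(x)$, up to sign, contain each of their variables in every
column. They therefore form a COD, which is all of $\OO$ by atomicity.
So $\OO$ and $G(x)$ have the same set of signed rows. Note that two CODs
without zero rows that have the same set of signed rows differ only in
the order and signs of their rows, since a COD cannot repeat a nonzero
row, even up to sign.

Suppose first that the $x_S$ belong to pairwise different variables.
After renaming, negating and conjugating variables, $x_S=z_S$ for all
$S$. Then $G(x)=G$, and (i) follows.

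Suppose instead that $x_S$ and $x_{S'}$ belong to the same variable for
some $S \ne S'$. Their labels differ, so $x_{S'}=\pm x_S^*$ and
$S'=S^c$. Hence $n=2w$, and $x_S=\varepsilon\tilde x_S$ for some sign
$\varepsilon$. The family $\varepsilon\tilde x$ has the right labels, so
it is a filling by Lemma \ref{lem:dual}. It agrees with $x$ at $S$, and
Lemma \ref{lem:fill} gives $x=\varepsilon\tilde x$. Applying this twice,
\[
x=\tilde{\tilde x}=(-1)^w x ,
\]
so $w$ is even. No two sets avoiding $n$ are complementary, so the
literals indexed by these sets belong to pairwise different variables.
We may therefore assume that $x_S=z_S$ whenever $n \notin S$. Now
$x=\varepsilon\tilde x$ says that $x$ is the family $y$ of \eqref{eq:y}.
Hence $\OO$ has the same signed rows as $H_n^\varepsilon$, and (ii)
follows.
\end{proof}

\section{Conclusion}

For $w>n/2$, the design $G_n^w$ has a row with $n-w+1$ nonzero entries,
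so it is strictly equivalent to $G_n^{n-w}$ by Theorem \ref{thm:main}.
Up to strict equivalence, the possible atoms of a first type COD are
therefore
\begin{equation}\label{eq:list}
G_n^w \quad (-1 \le w \le \lfloor n/2 \rfloor),
\qquad\text{and, if } 4 \mid n, \quad H_n^+,\ H_n^- .
\end{equation}

\begin{theorem}\label{thm:para}
Let $p,n,k$ be positive integers. There is a first type COD with
parameter $[p,n,k]$ if and only if
\begin{align*}
p&=\sum_{w=-1}^{\lfloor n/2 \rfloor}
 t_w\left(\binom{n}{w-1}+\binom{n}{w+1}\right)+h\binom{n}{n/2-1},\\
k&=\sum_{w=-1}^{\lfloor n/2 \rfloor} t_w\binom{n}{w}+h\binom{n-1}{n/2-1}
\end{align*}
for some nonnegative integers $t_w$ and $h$, where the terms with $h$
are present only when $4 \mid n$. In that case one may take $t_{n/2}=0$.
\end{theorem}

\begin{proof}
Decomposition into atoms gives necessity, and catenation of the designs
\eqref{eq:list} gives sufficiency. When $4 \mid n$, the values of $p$ and
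$k$ for $G_n^{n/2}$ are twice those for $H_n^+$.
\end{proof}

This is Theorem 6.1 of \cite{LK}. In the formula for $k$ given there for
$4 \mid n$, the coefficient $\binom{n-1}{i-1}$ inside the sum is a
misprint for $\binom{n}{i}$.

\begin{corollary}\label{cor:struct}
Every first type COD is strictly equivalent to a catenation of $t_w$
copies of $G_n^w$ for $-1 \le w \le \lfloor n/2 \rfloor$ and, if
$4 \mid n$, of $h_+$ copies of $H_n^+$ and $h_-$ copies of $H_n^-$. Two
such catenations are equivalent if and only if they have the same
numbers $t_w$ and the same unordered pair $\{h_+,h_-\}$.
\end{corollary}

\begin{proof}
A strict equivalence can be applied to each atom separately, which gives
the first claim.

No two designs in \eqref{eq:list} are strictly equivalent. The number of
rows and the least size of a row's support distinguish all of them
except $H_n^+$ and $H_n^-$. In $H_n^\varepsilon$ the family $y$ is a
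filling, and $\pm y_S$ are the only literals with label $S$. By Lemma
\ref{lem:fill} the only fillings are $\pm y$, so every filling satisfies
$x=\varepsilon\tilde x$. This property is preserved by strict
equivalence, and it distinguishes $H_n^+$ from $H_n^-$.

A column operation permutes the strict equivalence classes of atomic
first type CODs and preserves the two numbers just used. So it fixes the
class of each $G_n^w$, and it either fixes or exchanges the classes of
$H_n^+$ and $H_n^-$. Negating the last column exchanges them, by the
proof of Theorem \ref{thm:H}. Since a column operation acts on all atoms
at once, the second claim follows.
\end{proof}

Corollary 6.2 of \cite{LK} has a single multiplicity in place of $h_+$
and $h_-$, and this is not enough. Although $H_4^+$ and $H_4^-$ are
equivalent, their catenation is not equivalent to the catenation of two
copies of $H_4^+$. The classification of atoms and the list of
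parameters are unaffected.

Finally we recover the optimal designs. Only here do we rely on an
outside result, Liang's theorem \cite{Lia03}: for $n=2m$ or $2m-1$,
every COD has rate at most $\frac{m+1}{2m}$, and a COD of this rate is
of first type with all labels of size $m$ or $n-m$.

\begin{corollary}
Let $n=2m$ or $2m-1$. Up to equivalence there is exactly one COD of
maximal rate and minimal delay. It is $H_n^+$ if $4 \mid n$, and $G_n^m$
otherwise. Its delay is $2\binom{2m}{m-1}$ if $n \equiv 2 \pmod 4$, and
$\binom{2m}{m-1}$ otherwise.
\end{corollary}

\begin{proof}
A COD of maximal rate has no zero row. By Liang's theorem and Lemma
\ref{lem:local}(b), each of its atoms has a row with $n-m+1$ nonzero
entries. By Theorem \ref{thm:main}, each atom is equivalent to
$G_n^{n-m}$, and hence to $G_n^m$, or else $4 \mid n$ and it is
equivalent to $H_n^+$. These designs have rate $\frac{m+1}{2m}$. The
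delay is thus least exactly when there is one atom and it is the
shortest available. Theorems \ref{thm:G} and \ref{thm:H} give its number
of rows.
\end{proof}

\end{document}
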